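\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\aaa}{\boldsymbol{a}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\enc}{\mathrm{Enc}}
\newcommand{\wt}{\mathrm{wt}}
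\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{The second-order term in the optimal redundancy\\ of function-correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function-correcting code (FCC) lets the receiver recover a prescribed function of a $k$-bit message after $t$ errors. For the Hamming weight function and $k>t$, Ge, Xu, Zhang and Zhang bounded the optimal redundancy below by $4t-\frac43\sqrt{6t+2}+2$ and, for special $t$, above by $4t-\log t$. We determine the second-order term, including its constant.
\begin{enumerate}
\item For the Hamming weight function and $k>t$, the optimal redundancy is $4t-\kappa\sqrt t+O(t^{2/5}\sqrt{\log t})$. Here $\kappa$ is the value of an extremal problem for nonnegative positive definite functions, and $3.141<\kappa<\pi$. We also determine the redundancy for every other $k$, with the same error term. The coefficient of $\sqrt t$ is exactly $\pi$ when $\pi\le k/\sqrt t\le 2\pi$, and it is smaller beyond this range.
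\item For the Hamming weight distribution function with step $T=o(t)$ and $k\ge t$, the optimal redundancy is $4t-(\kappa+o(1))\sqrt{Tt}$.
\end{enumerate}
No arithmetic condition on $t$ or $T$ is needed.
\end{abstract}

\section{Introduction}
\subsection{Background}
A classical error-correcting code protects the whole message. If the receiver needs only one attribute of the message, much less redundancy may suffice. Lenz, Bitar, Wachter-Zeh and Yaakobi~\cite{LBWY} introduced function-correcting codes to quantify this saving. Their theory has since been developed for linear functions~\cite{PR}, locally bounded functions~\cite{RRFH}, and other channels and metrics~\cite{JHUR,XLC}.

\begin{defn}
Let $f$ be a function on $\Z_2^k$. A map $\enc(\uu)=(\uu,\pp(\uu))$ with $\pp(\uu)\in\Z_2^r$ is a \emph{function-correcting code} for $f$ and $t$ errors if
\[
d(\enc(\uu),\enc(\vv))\ge 2t+1\qquad\text{whenever }f(\uu)\ne f(\vv),
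\]
where $d$ is the Hamming distance. The least possible $r$ is the \emph{optimal redundancy} $r_f(k,t)$.
\end{defn}

Two basic examples are the \emph{Hamming weight function} $\wt(\uu)$ and the \emph{Hamming weight distribution function} $\Delta_T(\uu)=\floor{\wt(\uu)/T}$. For $k>t$ it is known that $r_{\wt}(k,t)=(4+o(1))t$, which leads to the following question.

\begin{ques}\label{q:main}
What is the asymptotic size of $4t-r_{\wt}(k,t)$?
\end{ques}

\textbf{Notations.} Logarithms written $\log$ are to base $2$, and all implied constants are absolute. We identify binary words of length $r$ with vectors in $\{\pm1\}^r$, so that $\ip{\xx}{\yy}=r-2d(\xx,\yy)$. We write $\|\cdot\|$ for the $L^2$ norm and $\hat g(\xi)=\int g(y)e^{-i\xi y}\,dy$.

\subsection{Equivalent reformulation}
For the Hamming weight, the redundancy vector may be taken to depend only on the weight of the message.

\begin{lemma}[\cite{LBWY}]\label{lem:reform}
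The number $r_{\wt}(k,t)$ is the least $r$ for which there are $\pp_0,\dots,\pp_k\in\{\pm1\}^r$ with $d(\pp_i,\pp_j)\ge 2t+1-|i-j|$ for all $i\ne j$.
\end{lemma}

If $r=4t+2-s$, this condition reads $\ip{\pp_i}{\pp_j}\le 2|i-j|-s$. The problem is therefore to make nearby vectors as negatively correlated as possible. Pairs with $|i-j|>2t$ impose no constraint.

\subsection{Known results}
Lenz et al.~\cite{LBWY} placed $r_{\wt}(k,t)$ between $\frac{10}{3}(t-1)$ and $(4+o(1))t$ for $k>t$. Ge, Xu, Zhang and Zhang improved both sides, using double counting and Gray codes.

\begin{theorem}[\cite{GXZZ}]\label{thm:known}
If $k>t\ge5$, then $r_{\wt}(k,t)\ge 4t-\frac43\sqrt{6t+2}+2$. If $t+1$ is a power of two, then $r_{\wt}(k,t)\le 4t-\ceil{\log t}$.
\end{theorem}

They obtained a similar upper bound when $2t+1$ is slightly below a power of two. For $\Delta_T$ they showed that the redundancy is $2t$ when $T>t$. For $T=o(t)$, their lower bound is $4t-(\frac43\sqrt6+o(1))\sqrt{Tt}$, while their codes save $O(T\log(t/T))$ bits from $4t$. The later bounds in~\cite{JHUR,RRFH} apply to more general functions. To our knowledge, the gap between $\log t$ and $\sqrt t$ in Theorem~\ref{thm:known} had not been narrowed.

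\section{Our contributions}
\subsection{Hamming weight function}
Let $\cG$ be the set of continuous positive definite probability densities $g$ on $\R$ for which $\mu(g):=\int|y|g(y)\,dy$ is finite. Define
\[
\kappa:=\inf_{g\in\cG}\bigl(4g(0)+2\mu(g)\bigr).
\]
Our main result answers Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
For all integers $k>t\ge2$,
\[
4t-\kappa\sqrt t-15\ \le\ r_{\wt}(k,t)\ \le\ 4t-\kappa\sqrt t+O\bigl(t^{2/5}\sqrt{\log t}\bigr).
\]
Moreover, $3.141<\kappa<\pi$.
\end{theorem}

Since $\frac43\sqrt6=3.265\ldots$, neither bound in Theorem~\ref{thm:known} has the true second-order term.

The extremal problem defining $\kappa$ has arisen independently in physics. Koh and Jhe~\cite[Theorem~1]{KJ} study the constant $C_1=\pi\inf_{g\in\cG}g(0)\mu(g)$ and give a computer-assisted proof that $0.968912329<C_1<0.968918055$. Optimizing over dilations of $g$ shows that $\kappa=\sqrt{32C_1/\pi}$. Their enclosure therefore gives
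\[
3.141537<\kappa<3.141548 .
\]
Our proofs do not use this computation.

To treat every message length, we need a version of the extremal problem on an interval.

\begin{defn}
A kernel $K$ on $[0,\ell]^2$ is \emph{admissible} if $K\ge0$ almost everywhere and $K(x,y)=\sum_\nu f_\nu(x)f_\nu(y)$ for real functions $f_\nu\in L^2[0,\ell]$ with $\tr K:=\sum_\nu\|f_\nu\|^2<\infty$. Its \emph{mass} is $\iint K$. For $\rho>0$, put
\[
\cE_\rho(K):=\rho\tr K+2\iint|x-y|K(x,y)\,dx\,dy .
\]
Let $\phi(\ell,\rho)$ be the infimum of $\cE_\rho(K)$ over admissible kernels of mass $1$, and let $\Phi(\alpha):=\phi(\alpha,4)$.
\end{defn}

By Mercer's theorem, every continuous nonnegative positive semidefinite kernel is admissible, with $\tr K=\int K(x,x)\,dx$.

\begin{theorem}\label{thm:allk}
Let $k\ge1$ and $t\ge2$, and let $L$ be the least even integer greater than $k$. Then
\[
r_{\wt}(k,t)=4t-\Phi\bigl(L/\sqrt t\bigr)\sqrt t+O\bigl(t^{2/5}\sqrt{\log t}\bigr).
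\]
\end{theorem}

\begin{theorem}\label{thm:Phi}
The function $\Phi$ is nonincreasing and tends to $\kappa$ at infinity. Furthermore:
\begin{enumerate}[\upshape(1)]
\item $\Phi(\alpha)=\alpha+2\cot(\alpha/2)$ for $0<\alpha\le\pi$;
\item $\Phi(\alpha)=\pi$ for $\pi\le\alpha\le2\pi$;
\item $3.141<\kappa\le\Phi(\alpha)<\pi$ for $\alpha>2\pi$.
\end{enumerate}
\end{theorem}

Thus the formula $4t-(\pi+o(1))\sqrt t$ is correct for $\pi\sqrt t\le k\le2\pi\sqrt t$, but fails for longer messages. Our lower bound also has a form without error terms.

\begin{theorem}\label{thm:lower}
For all $k,t\ge1$, we have $r_{\wt}(k,t)\ge4t+2-\phi(k,4t+2)$. In particular, if $k\ge\pi\sqrt{t+1/2}$, then
\[
r_{\wt}(k,t)\ge4t+2-\pi\sqrt{t+1/2}.
\]
\end{theorem}

The last expression exceeds the lower bound of Theorem~\ref{thm:known} for every $t\ge2$. Rounded up, it equals $3$ for $t=1$ and $6$ for $t=2$, which are the exact values found in~\cite{LBWY}.

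\subsection{Hamming weight distribution}
The same constant governs $\Delta_T$ throughout the range $T=o(t)$.

\begin{theorem}\label{thm:dist}
For all integers $k\ge t\ge T\ge1$,
\[
4t-\kappa\sqrt{Tt}-O(T)\ \le\ r_{\Delta_T}(k,t)\ \le\ 4t-\kappa\sqrt{Tt}+O\bigl(T^{3/5}t^{2/5}\sqrt{\log(2t/T)}\bigr).
\]
\end{theorem}

\medskip
{\bf\noindent Structure of this paper.}
Section~\ref{sec:lower} proves the lower bounds by a semidefinite argument. Section~\ref{sec:upper} is the main part of the paper: it turns a dual solution into a binary code with almost no loss. Section~\ref{sec:Phi} evaluates the extremal problem and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:lower}. Section~\ref{sec:concl} describes what remains open.

\section{Lower bounds on redundancy}\label{sec:lower}
We first record some properties of $\phi$.

\begin{lemma}\label{lem:basic}
Let $\ell,\rho,\alpha>0$.
\begin{enumerate}[\upshape(1)]
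\item $\phi(\ell,\rho)=\frac12\sqrt\rho\,\Phi(2\ell/\sqrt\rho)$. In particular, $\phi(\ell,4t)=\Phi(\ell/\sqrt t)\sqrt t$.
\item If $\ell'\ge\ell$ and $0<\rho'\le\rho$, then $\frac{\ell\rho'}{\ell'\rho}\,\phi(\ell,\rho)\le\phi(\ell',\rho')\le\phi(\ell,\rho)$.
\item $\rho/\ell\le\phi(\ell,\rho)\le\rho/\ell+2\ell/3$.
\item $\kappa\le\Phi(\alpha)\le\kappa+16/\alpha$. Hence $\phi(\ell,\rho)\le\frac\kappa2\sqrt\rho+4\rho/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $K$ by $c^{-2}K(x/c,y/c)$ preserves the mass, divides the trace by $c$, and multiplies the second term of $\cE_\rho$ by $c$. This gives $\phi(c\ell,c^2\rho)=c\,\phi(\ell,\rho)$, and hence (1). The same substitution with $c=\ell/\ell'$, applied to a kernel on $[0,\ell']^2$, gives the first inequality of (2). The second follows by extending kernels by zero.

For (3), the Cauchy--Schwarz inequality gives $1=\sum_\nu(\int f_\nu)^2\le\ell\tr K$, and the constant kernel gives the upper bound.

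For (4), let $K$ be admissible on $[0,\alpha]^2$ with mass $1$. Extend each $f_\nu$ by zero and put
\begin{equation}\label{eq:gK}
g_K(y):=\sum_\nu\int f_\nu(x)f_\nu(x+y)\,dx .
\end{equation}
The series converges uniformly, so $g_K$ is continuous and positive definite. It vanishes for $|y|\ge\alpha$ and equals $\int K(x,x+y)\,dx\ge0$ for almost every $y$. Therefore $g_K\in\cG$ and
\begin{equation}\label{eq:EgK}
\cE_4(K)=4g_K(0)+2\mu(g_K)\ge\kappa .
\end{equation}
In particular $\kappa\le\Phi(4)<4$ by (3).

Conversely, take $g\in\cG$ with $4g(0)+2\mu(g)<4$, so that $\mu(g)<2$. The kernel $K(x,y)=g(x-y)/\alpha$ on $[0,\alpha]^2$ is admissible, and $\cE_4(K)\le4g(0)+2\mu(g)$. Its mass is at least $1-\mu(g)/\alpha\ge1-2/\alpha$. For $\alpha\ge4$ we conclude that $\Phi(\alpha)\le\kappa/(1-2/\alpha)\le\kappa+16/\alpha$. For $\alpha\le4$, part (3) already gives $\Phi(\alpha)\le16/\alpha$.
\end{proof}

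The Plotkin argument~\cite{Plotkin}, as used in~\cite{GXZZ,LBWY}, gives equal weight to all pairs in a chosen set. We instead take the weights from a nonnegative positive semidefinite matrix, as in Schrijver's version of the Lov\'asz bound~\cite{Schrijver}.

\begin{lemma}\label{lem:sdp}
Let $n,D,T$ be positive integers. If $\pp_0,\dots,\pp_n\in\{\pm1\}^r$ satisfy $d(\pp_i,\pp_j)\ge D-T|i-j|$ for all $i\ne j$, then $r\ge2D-\phi(nT,2DT)$.
\end{lemma}

\begin{proof}
Put $s=2D-r$. For all $i$ and $j$, including $i=j$,
\[
\ip{\pp_i}{\pp_j}\le2D\cdot\mathbf 1_{i=j}+2T|i-j|-s .
\]
Let $K$ be admissible on $[0,nT]^2$ with mass $1$. For $u\in[0,T)$ and $0\le i\le n$, let $X_i$ be the set of $x\in[0,nT]$ with $\floor{(x+u)/T}=i$, and put $M_{ij}=\iint_{X_i\times X_j}K$. The matrix $M$ is nonnegative and positive semidefinite, and its entries sum to $1$. Each $X_i$ has length at most $T$, so $\tr M\le T\tr K$ by Cauchy--Schwarz. Since the Gram matrix of the $\pp_i$ is also positive semidefinite,
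\[
0\le\sum_{i,j}M_{ij}\ip{\pp_i}{\pp_j}\le2DT\tr K+2T\sum_{i,j}|i-j|M_{ij}-s .
\]
For uniformly random $u$, the mean of $T\,\bigl|\floor{(x+u)/T}-\floor{(y+u)/T}\bigr|$ is $|x-y|$. Averaging over $u$ therefore gives $s\le\cE_{2DT}(K)$.
\end{proof}

Taking $D=2t+1$, $T=1$ and $n=k$, we obtain from Lemma~\ref{lem:reform} that
\begin{equation}\label{eq:lower}
r_{\wt}(k,t)\ge4t+2-\phi(k,4t+2).
\end{equation}

\section{Upper bound on redundancy via semidefinite duality}\label{sec:upper}
Independent random coordinates would make the inner products fluctuate by about $\sqrt t$, which is as large as the term we want to determine. We therefore divide the indices into blocks of $b$ consecutive integers. Most coordinates come from Hadamard matrices and do not fluctuate at all. Only $O(t/b)$ coordinates are random, and these supply the negative correlation between different blocks.

\subsection{Basics}
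For each power of two $N$, the Sylvester Hadamard matrix of order $N$ has orthogonal rows in $\{\pm1\}^N$ and a constant first column. The use of Hadamard matrices to meet the Plotkin bound goes back to Levenshtein; see~\cite[Chapter~2]{MS}.

We also use Hoeffding's inequality~\cite{Hoeffding}. If $X$ is a sum of $N$ independent variables, each confined to an interval of length $c$, then $\Pr(X-\E X>x)\le\exp(-2x^2/(Nc^2))$ for $x>0$.

\begin{lemma}\label{lem:hadamard}
Let $b,q\ge2$ be powers of two, and let $m$ be a positive multiple of $q$. There are vectors $\aaa_0,\aaa_1,\ldots\in\{\pm1\}^{m(b-1)}$ such that, for $i\ne j$ with $I=\floor{i/b}$ and $J=\floor{j/b}$,
\[
\ip{\aaa_i}{\aaa_j}\le
\begin{cases}
-m,&\text{if }I=J,\\
0,&\text{if }0<|I-J|<q,\\
2|i-j|-bq,&\text{if }|I-J|\ge q.
\end{cases}
\]
\end{lemma}

\begin{proof}
Delete the first column of the Sylvester matrix of order $b$. The remaining rows $\hh_0,\dots,\hh_{b-1}\in\{\pm1\}^{b-1}$ have pairwise inner products $-1$.

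Write $m$ as a sum of distinct powers of two $N$, all of which are at least $q$. Let $\yy_I\in\{\pm1\}^m$ be the concatenation, over these $N$, of row $I\bmod N$ of the Sylvester matrix of order $N$. Then $\ip{\yy_I}{\yy_J}$ is the sum of those $N$ that divide $I-J$. It is $m$ for $I=J$ and $0$ for $0<|I-J|<q$. For $|I-J|\ge q$ it lies between $0$ and $2|I-J|-q$.

Set $\aaa_i=\hh_{i\bmod b}\otimes\yy_{\floor{i/b}}$. The first two cases are immediate, so let $|I-J|\ge q$. If $i\equiv j\pmod b$, then $\ip{\aaa_i}{\aaa_j}\le b(2|I-J|-q)=2|i-j|-bq$. Otherwise $\ip{\aaa_i}{\aaa_j}\le0$, while $2|i-j|\ge2b(q-1)\ge bq$.
\end{proof}

This lemma alone gives explicit codes that save order $\sqrt t$ bits.

\begin{exam}
Suppose that $2t+2=b^2$ with $b$ a power of two, and take $m=q=2b$. Let $\pp_i$ be $\aaa_i$ followed by $b$ copies of the sign $(-1)^{\floor{i/b}}$. If $|I-J|\le1$, then $\ip{\pp_i}{\pp_j}\le-b$. If $2\le|I-J|<q$, then $\ip{\pp_i}{\pp_j}\le b<|i-j|$. If $|I-J|\ge q$, then $\ip{\pp_i}{\pp_j}\le2|i-j|-2b^2+b$. In each case $\ip{\pp_i}{\pp_j}\le2|i-j|-b$. The length is $2b^2-b$, so $d(\pp_i,\pp_j)\ge b^2-|i-j|$. Hence $r_{\wt}(k,t)\le4t+4-\sqrt{2t+2}$ for all $k$.
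\end{exam}

\subsection{General framework via Gaussian rounding}
To reach the best constant, we replace the alternating signs of the example by random signs obtained from the dual of the extremal problem. Rounding a semidefinite solution through a Gaussian vector is the method of Goemans and Williamson~\cite{GW}. However, taking the signs of the Gaussian entries would shrink small correlations by a factor $2/\pi$. We avoid this loss by letting each Gaussian entry prescribe the average of a whole group of signs.

\begin{lemma}\label{lem:round}
Let $b,n,w$ be integers with $b$ sufficiently large, $n\ge b$ and $b^3\le w\le b^6$. Put $\sigma=\phi(nb,w(b-1))$. There is a random vector $(\zeta_0,\dots,\zeta_{n-1})\in\{\pm1\}^n$ such that
\[
w\,\E[\zeta_I\zeta_J]\le2b|I-J|-\sigma+9b^2\qquad\text{for all }I\ne J .
\]
\end{lemma}

\begin{proof}
Put $\rho=w(b-1)$. Partition $\{0,\dots,n-1\}$ into \emph{cells} $P$ of consecutive integers, with sizes $b\le n_P<2b$. To each cell attach the real interval $\bar P=\bigcup_{I\in P}[bI,bI+b)$, of length $bn_P$. Let $\delta_{PQ}=\sup\{|x-y|:x\in\bar P,\ y\in\bar Q\}$. Then
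\[
\delta_{PP}\le2b^2\qquad\text{and}\qquad\delta_{PQ}\le b|I-J|+4b^2\quad\text{for }I\in P,\ J\in Q .
\]
Define a symmetric matrix indexed by the cells by
\[
A_{PQ}=\frac{\rho}{bn_P}\,\mathbf 1_{P=Q}+2\delta_{PQ}-\sigma .
\]

\begin{claim}
There is a positive semidefinite matrix $\Sigma$ with $\Sigma_{PQ}\le A_{PQ}$ for all $P,Q$.
\end{claim}

\begin{poc}
Let $M$ be a nonnegative positive semidefinite matrix indexed by the cells. The kernel $K$ equal to $M_{PQ}/(b^2n_Pn_Q)$ on $\bar P\times\bar Q$ is admissible on $[0,nb]^2$. It has mass $\sum M_{PQ}$ and trace $\sum M_{PP}/(bn_P)$. By the definition of $\sigma$,
\begin{equation}\label{eq:dual}
\sum_{P,Q}A_{PQ}M_{PQ}\ge\cE_\rho(K)-\sigma\iint K\ge0 .
\end{equation}
Now consider the convex cone of all sums $\Sigma+N$, with $\Sigma$ positive semidefinite and $N$ symmetric and nonnegative. This cone is closed: along a convergent sequence of such sums the diagonal of $\Sigma$ stays bounded, and hence so does $\Sigma$. Its dual cone consists exactly of the matrices $M$ above. By~\eqref{eq:dual} and the separation theorem, $A$ belongs to the cone.
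\end{poc}

Let $(\gamma_P)$ be a centered Gaussian vector with covariance matrix $\Sigma/w$. Then
\[
\E\gamma_P^2\le A_{PP}/w\le1/b+4b^2/w\le5/b .
\]
Let $\bar\gamma_P$ be the point of $[-1,1]$ nearest to $\gamma_P$. The event $\max(|\gamma_P|,|\gamma_Q|)>1$ has probability at most $4\exp(-b/10)$. The difference $\bar\gamma_P\bar\gamma_Q-\gamma_P\gamma_Q$ vanishes outside this event and is always at most $|\gamma_P\gamma_Q|$ in absolute value. By Cauchy--Schwarz, its expectation is $O(\exp(-b/20))$. Since $w\le b^6$ and $b$ is large,
\begin{equation}\label{eq:clip}
w\,\E[\bar\gamma_P\bar\gamma_Q]\le A_{PQ}+1,\qquad\text{and also}\qquad w\,\E\bar\gamma_P^2\le w\,\E\gamma_P^2\le A_{PP}.
\end{equation}

Given $\gamma$, we treat the cells independently. First round $n_P\bar\gamma_P$ at random to one of its two neighbours $S_P$ in $\{-n_P,-n_P+2,\dots,n_P\}$, so that $S_P$ has conditional mean $n_P\bar\gamma_P$. Its conditional variance is at most $1$. Then choose $(\zeta_I)_{I\in P}$ uniformly among the sign vectors with sum $S_P$.

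If $I\in P$ and $J\in Q$ with $P\ne Q$, then $\E[\zeta_I\zeta_J]=\E[\bar\gamma_P\bar\gamma_Q]$. By~\eqref{eq:clip},
\[
w\,\E[\zeta_I\zeta_J]\le2b|I-J|+8b^2-\sigma+1 .
\]
If $I\ne J$ both lie in $P$, then symmetry and~\eqref{eq:clip} give
\[
w\,\E[\zeta_I\zeta_J]=\frac{w(\E S_P^2-n_P)}{n_P(n_P-1)}\le\frac{n_P^2A_{PP}-w(n_P-1)}{n_P(n_P-1)}\le\frac{n_P}{n_P-1}(2\delta_{PP}-\sigma)\le8b^2-\sigma .
\]
The second inequality holds because $n_P\rho/b=wn_P(1-1/b)\le w(n_P-1)$.
\end{proof}

\subsection{Selection of parameters: Proof of Theorem~\ref{thm:allk}}
Throughout this subsection, $\beta:=t^{2/5}\sqrt{\log t}$.

\begin{lemma}\label{lem:long}
If $t$ is sufficiently large and $k\ge4t^{2/5}$, then $r_{\wt}(k,t)\le4t-\phi(k,4t)+O(\beta)$.
\end{lemma}

\begin{proof}
Put $s=\ceil{\phi(k,4t)}$. By Lemma~\ref{lem:basic}(4), $s=O(t^{3/5})$. We show that there is an absolute constant $C$ with the following property. For every integer $R$ with $4t\le R\le5t$, there are $\pp_0,\dots,\pp_k\in\{\pm1\}^{R-s}$ with
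\begin{equation}\label{eq:goal}
\ip{\pp_i}{\pp_j}\le2|i-j|-s+C\beta\qquad\text{whenever }0<|i-j|\le2t .
\end{equation}
This suffices: for $R=4t+2+\ceil{C\beta}$, inequality~\eqref{eq:goal} gives $d(\pp_i,\pp_j)\ge2t+1-|i-j|$, and Lemma~\ref{lem:reform} applies.

Choose powers of two $b$ and $q$ with
\[
t^{1/5}\le b<2t^{1/5}\qquad\text{and}\qquad5t/b^2\le q<10t/b^2 .
\]
Let $m$ be the largest multiple of $q$ with $mb\le R$, and put $w=m-s$ and $w'=R-mb$. Then
\[
m\le bq,\qquad0\le w'<bq=O(t^{4/5}),\qquad w=\Theta(t^{4/5}),\qquad w(b-1)\ge4t-O(t^{4/5}).
\]
Let $k_0=\min(k,t)$ and $n=\ceil{(k_0+1)/b}$. We have $n\ge b$ and $b^3\le w\le b^6$, so Lemma~\ref{lem:round} applies. Since $k_0\le nb\le k_0+b$ and $b/k_0=O(t^{-1/5})$, Lemma~\ref{lem:basic}(2) gives
\[
\sigma=\phi(nb,w(b-1))\ge\bigl(1-O(t^{-1/5})\bigr)\phi(k_0,4t)\ge\bigl(1-O(t^{-1/5})\bigr)\phi(k,4t)\ge s-O(t^{2/5}).
\]

\begin{claim}\label{cl:z}
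There are vectors $\zz_I\in\{\pm1\}^w$, for $0\le I\le\floor{k/b}$, such that $\ip{\zz_I}{\zz_J}\le2b|I-J|-s+O(\beta)$ whenever $0<|I-J|<q$.
\end{claim}

\begin{poc}
Suppose first that $k\le t$, so that $\floor{k/b}=n-1$. Take $w$ independent copies of the vector $\zeta$ from Lemma~\ref{lem:round}, and let $\zz_I$ list their $I$-th entries. By Hoeffding's inequality, a given inner product exceeds its mean by more than $\sqrt{6w\ln t}=O(\beta)$ with probability at most $t^{-3}$. There are $O(t^2)$ pairs, and $9b^2=O(\beta)$, so a suitable outcome exists.

Now let $k>t$. Then $q\le n$, $nb>t$, and $\sigma=O(\sqrt t)$ by Lemma~\ref{lem:basic}(4). Take two independent copies $\zeta',\zeta''$ of $\zeta$ and an independent uniform sign $\epsilon$. Repeat the word $(\zeta',\epsilon\zeta'')$ with period $2n$, and shift it by a uniformly random residue modulo $2n$. Call the resulting sequence $\tilde\zeta$.

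Two indices at distance $\Delta$, where $0<\Delta<q$, fall in the same half of a period with probability $1-\Delta/n$. Otherwise they fall in different halves, and the product of their entries has mean zero. Hence
\[
w\,\E[\tilde\zeta_I\tilde\zeta_{I+\Delta}]\le(1-\Delta/n)X,\qquad\text{where }X=2b\Delta-\sigma+9b^2 .
\]
If $X\ge0$, this is at most $X$. If $X<0$, then $|X|\le\sigma$ and $\Delta<\sigma/(2b)$, so it is at most $X+\sigma^2/(2nb)=X+O(1)$. Now sample $w$ independent copies of $\tilde\zeta$ as before. By periodicity, the union bound again involves only $O(t^2)$ events.
\end{poc}

Next choose $2t+1$ independent uniform vectors in $\{\pm1\}^{w'}$. By Hoeffding's inequality, for some outcome all their pairwise inner products are at most $\sqrt{6w'\ln t}=O(\beta)$. Repeating them periodically, we get vectors $\cc_i$ with $\ip{\cc_i}{\cc_j}\le O(\beta)$ for $0<|i-j|\le2t$. With $\aaa_i$ from Lemma~\ref{lem:hadamard}, define
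\[
\pp_i=\bigl(\aaa_i,\ \zz_{\floor{i/b}},\ \cc_i\bigr).
\]
Its length is $m(b-1)+w+w'=R-s$. To verify~\eqref{eq:goal}, let $0<|i-j|\le2t$, $I=\floor{i/b}$ and $J=\floor{j/b}$.
\begin{enumerate}
\item If $I=J$, then $\ip{\pp_i}{\pp_j}\le-m+w+O(\beta)=-s+O(\beta)$.
\item If $0<|I-J|<q$, then Claim~\ref{cl:z} gives $\ip{\pp_i}{\pp_j}\le2b|I-J|-s+O(\beta)$, and $b|I-J|\le|i-j|+b$.
\item If $|I-J|\ge q$, then $\ip{\pp_i}{\pp_j}\le2|i-j|-bq+w+O(\beta)$, and $w=m-s\le bq-s$.
\end{enumerate}
Thus~\eqref{eq:goal} holds in every case.
\end{proof}

For short messages, the ordinary Plotkin bound is accurate enough.

\begin{lemma}\label{lem:short}
With $L$ as in Theorem~\ref{thm:allk}, we have $r_{\wt}(k,t)=4t(1-1/L)+O(L\sqrt{\log L})$.
\end{lemma}

\begin{proof}
Put $\theta=L/(2(L-1))$. A single coordinate separates at most $\floor{(k+1)^2/4}=\theta\binom{k+1}2$ pairs among $k+1$ words. In Lemma~\ref{lem:reform} every pair has distance at least $2t+1-k$. Hence $r_{\wt}(k,t)\ge(2t+1-k)/\theta$, which gives the lower bound.

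For the upper bound we build $L$ words, column by column. Put $x=L\sqrt{\log L}$ and $D'=2t+1+x$. A uniformly random balanced column in $\{\pm1\}^L$ separates each pair of rows with probability $\theta$. So the balanced columns can be given nonnegative real multiplicities such that each pair is separated with total multiplicity $D'$. By Carath\'eodory's theorem for cones, we may assume that at most $\binom L2$ multiplicities are nonzero. Their sum is $D'/\theta$, because each balanced column separates exactly $\theta\binom L2$ pairs.

Round each multiplicity up or down to an integer, independently and without bias. By Hoeffding's inequality, a given distance, or the length, changes by more than $x$ with probability at most $2L^{-4}$. There are at most $L^2$ such quantities. Some outcome therefore has minimum distance at least $2t+1$ and length at most $D'/\theta+x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
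Repeating a code with $2t+1$ words and minimum distance $2t$ periodically shows that $r_{\wt}(k,t)$ is bounded in terms of $t$ alone. So we may assume that $t$ is large. By Lemma~\ref{lem:basic}(1), we must show that $r_{\wt}(k,t)=4t-\phi(L,4t)+O(\beta)$.

If $k<4t^{2/5}$, this follows from Lemma~\ref{lem:short} and Lemma~\ref{lem:basic}(3). If $k\ge4t^{2/5}$, then $\phi(k,4t)=O(t^{3/5})$. By Lemma~\ref{lem:basic}(2), both $\phi(k,4t+2)$ and $\phi(L,4t)$ are then within $O(t^{1/5})$ of $\phi(k,4t)$. The result follows from~\eqref{eq:lower} and Lemma~\ref{lem:long}.
\end{proof}

\subsection{Hamming weight distribution: Proof of Theorem~\ref{thm:dist}}
\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Put $n=\floor{k/T}$, so that $nT\ge t/2$. The messages $0^{k-aT}1^{aT}$, for $0\le a\le n$, have distinct values of $\Delta_T$. Their redundancy vectors therefore satisfy the hypothesis of Lemma~\ref{lem:sdp} with $D=2t+1$. With Lemma~\ref{lem:basic}(4), this gives
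\[
r_{\Delta_T}(k,t)\ge4t+2-\kappa\sqrt{T(t+1/2)}-\frac{8(2t+1)T}{nT}\ge4t-\kappa\sqrt{Tt}-O(T).
\]

For the upper bound we use the reduction from $\Delta_T$ to $\wt$ given in~\cite{GXZZ}. Put $t'=\ceil{t/T}+1$, and let $\pp_0,\dots,\pp_n$ be optimal vectors for $r_{\wt}(n,t')$ in Lemma~\ref{lem:reform}. To a message of weight $aT+i$, where $0\le i<T$, append $T$ copies of $\pp_a$ and the word $0^{T-1-i}1^i$. If two messages have weights $aT+i$ and $a'T+i'$ with $a\ne a'$, their encodings are at distance at least
\[
|(a-a')T+i-i'|+T(2t'+1-|a-a'|)+|i-i'|\ge T(2t'+1)\ge2t+1 .
\]
Hence $r_{\Delta_T}(k,t)\le T\,r_{\wt}(n,t')+T-1$. Theorem~\ref{thm:allk} and the inequality $\Phi\ge\kappa$ now give the result, since $t/T\le t'\le t/T+2$.
\end{proof}

\section{The extremal problem: Proof of Theorem~\ref{thm:Phi}}\label{sec:Phi}
Monotonicity and the limit were proved in Lemma~\ref{lem:basic}. For the remaining assertions, write
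\[
B(f,h)=4\int fh+2\iint|x-y|f(x)h(y)\,dx\,dy,
\]
so that $\cE_4(K)=\sum_\nu B(f_\nu,f_\nu)$. If $\int f=0$ and $F(u)=\int_{-\infty}^uf$, then expanding $|x-y|=\int(\mathbf 1_{x\le u}-\mathbf 1_{y\le u})^2\,du$ gives
\begin{equation}\label{eq:zero}
B(f,f)=4\|f\|^2-4\|F\|^2 .
\end{equation}

\subsection{Short intervals}
Up to scaling, part (1) is the extremal problem that Montgomery and Taylor met in the study of zeros of the zeta function~\cite{Montgomery}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:Phi}(1)]
Work on $[-\alpha/2,\alpha/2]$, and let $\omega(x)=\cos x\ge0$ there. The function $4\omega(x)+2\int|x-y|\omega(y)\,dy$ is even and has second derivative zero, so it is constant. Evaluating it at $x=\alpha/2$ shows that the constant is $c\int\omega$, where $c=\alpha+2\cot(\alpha/2)$. Thus $B(\omega,f)=c\int\omega\int f$ for every $f$. The normalized kernel $\omega(x)\omega(y)$ gives $\Phi(\alpha)\le c$.

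Conversely, write any $f$ as a multiple of $\omega$ plus a function $f_0$ with $\int f_0=0$. Then $B(f,f)=c(\int f)^2+B(f_0,f_0)$. The primitive $F_0$ of $f_0$ vanishes at both endpoints, so Wirtinger's inequality gives $\|F_0\|\le(\alpha/\pi)\|f_0\|\le\|f_0\|$. By~\eqref{eq:zero}, $B(f,f)\ge c(\int f)^2$. Summing over the $f_\nu$ gives $\Phi(\alpha)\ge c$.
\end{proof}

\subsection{Lower bounds via triangle waves}
Let $\tau_a$ be the function of period $2a$ that equals $a-2|y|$ on $[-a,a]$. Note that $\tau_a(y)\ge a-2|y|$ for all $y$.

\begin{lemma}\label{lem:wave}
If $g$ is continuous, nonnegative, positive definite and compactly supported, then for every $a>0$,
\[
\int\tau_ag\le\frac{4a^2}{\pi^2}\Bigl(g(0)+2\sum_{n\ge1}g(2na)\Bigr).
\]
\end{lemma}

\begin{proof}
The function $G(y)=\sum_{n\in\Z}(-1)^ng(y+na)$ is continuous with period $2a$. Its $j$-th Fourier coefficient is $\hat g(j\pi/a)/a\ge0$ for odd $j$, and zero for even $j$. By Fej\'er's theorem these coefficients sum to $G(0)$. Since $\tau_a(y)=\frac{4a}{\pi^2}\sum_{j\text{ odd}}j^{-2}e^{ij\pi y/a}$,
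\[
\int\tau_ag=\frac{4a}{\pi^2}\sum_{j\text{ odd}}j^{-2}\hat g(j\pi/a)\le\frac{4a^2}{\pi^2}G(0).
\]
Discard the terms of $G(0)$ with odd $n$, which are nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}(2)]
Part (1) and monotonicity give $\Phi(\alpha)\le\pi$. If $K$ is admissible of mass $1$ and $\alpha\le2\pi$, the function $g_K$ in~\eqref{eq:gK} vanishes for $|y|\ge2\pi$. Lemma~\ref{lem:wave} with $a=\pi$ then gives $\pi-2\mu(g_K)\le4g_K(0)$. By~\eqref{eq:EgK}, $\cE_4(K)\ge\pi$.
\end{proof}

On longer intervals the terms $g(2na)$ need not vanish. We absorb them by averaging over $a$.

\begin{lemma}\label{lem:3141}
We have $\kappa\ge\pi(1+1/3072)^{-1/2}>3.141$.
\end{lemma}

\begin{proof}
Let $g$ be as in Lemma~\ref{lem:wave}. Put $h=1/32$ and $y_0=2-2h$, and let $a$ be uniform on $[1-h,1+h]$. The even function $\tau_a(y)-a+2|y|$ is nonnegative and nondecreasing on $[0,\infty)$. Since $a\le y_0\le2a$, its value at $y_0$ is $4(y_0-a)$, which has mean $15/4$. Hence
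\[
\E\int\tau_ag\ge\int(1-2|y|)g(y)\,dy+2\cdot\frac{15}4\int_{y_0}^\infty g .
\]
On the other hand,
\[
\E\Bigl[\frac{4a^2}{\pi^2}\sum_{n\ge1}g(2na)\Bigr]\le\frac{(1+h)^2}{\pi^2h}\sum_{n\ge1}\frac1n\int_{2n(1-h)}^{2n(1+h)}g\le\frac{(1+h)^2}{\pi^2h}\int_{y_0}^\infty g .
\]
For the last step, note that the integers $n$ whose range of integration contains a given point lie in $[n_0,2n_0)$, where $n_0$ is the least of them. Their reciprocals therefore sum to at most $1$.

As $(1+h)^2/(\pi^2h)<3.5<15/4$ and $\E a^2=1+h^2/3$, Lemma~\ref{lem:wave} yields
\[
\int(1-2|y|)g(y)\,dy\le\lambda g(0),\qquad\text{where }\lambda=\frac4{\pi^2}\Bigl(1+\frac1{3072}\Bigr).
\]
Apply this to $y\mapsto g_K(\theta y)$, where $\theta=2/\sqrt\lambda$ and $K$ is any admissible kernel of mass $1$. Multiplying by $\theta^2$ gives $\theta\le4g_K(0)+2\mu(g_K)=\cE_4(K)$. Thus $\Phi(\alpha)\ge\theta$ for all $\alpha$, and so $\kappa\ge\theta$.
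\end{proof}

\subsection{Going below $\pi$}
\begin{proof}[Proof of Theorem~\ref{thm:Phi}(3)]
By Lemmas~\ref{lem:basic} and~\ref{lem:3141}, it remains to show that $\Phi(\alpha)<\pi$ for $\alpha>2\pi$. Let $\omega(x)=\sin x$ on $[0,\pi]$ and $\omega(x)=0$ elsewhere, and define
\[
K_0(x,y)=\int_0^{\alpha-\pi}\omega(x-u)\omega(y-u)\,du .
\]
This is a continuous admissible kernel on $[0,\alpha]^2$, and the proof of part (1) shows that $\cE_4(K_0)=\pi\iint K_0$. Also $K_0(x,y)>0$ whenever $x,y\in(0,\alpha)$ and $|x-y|<\pi$.

Put $\eta=\min(\alpha-2\pi,1/4)$. Choose a smooth function $f\ge0$, not identically zero, with compact support $S\subset(0,\eta)$. Let
\[
v(x)=f(x)-f(x-2\pi)\qquad\text{and}\qquad K(x,y)=K_0(x,y)-\varepsilon v(x)v(y).
\]

\begin{claim}
For small $\varepsilon>0$, the kernel $K$ is admissible.
\end{claim}

\begin{poc}
The product $v(x)v(y)$ can be positive only on the compact set $S^2\cup(S+2\pi)^2$, where $K_0>0$. Hence $K\ge0$ for small $\varepsilon$.

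As a distribution, $\omega''+\omega$ consists of unit masses at $0$ and $\pi$. Therefore $v=\psi*\omega$, where $\psi(u)=(f''+f)(u)-(f''+f)(u-\pi)$ is supported in $[0,\alpha-\pi]$. For every $h\in L^2[0,\alpha]$, Cauchy--Schwarz gives
\[
\Bigl(\int vh\Bigr)^2\le\|\psi\|^2\int_0^{\alpha-\pi}\Bigl(\int\omega(x-u)h(x)\,dx\Bigr)^2du=\|\psi\|^2\iint K_0(x,y)h(x)h(y)\,dx\,dy .
\]
So $K$ is positive semidefinite when $\varepsilon\le\|\psi\|^{-2}$.
\end{poc}

Since $\int v=0$, the kernels $K$ and $K_0$ have the same mass. The primitive $V$ of $v$ satisfies
\[
\|V\|^2\le(2\pi+\eta)\Bigl(\int f\Bigr)^2\le(2\pi+\eta)\eta\|f\|^2<2\|f\|^2=\|v\|^2 .
\]
By~\eqref{eq:zero}, $B(v,v)>0$. Therefore $\cE_4(K)=\cE_4(K_0)-\varepsilon B(v,v)<\pi\iint K$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:lower}]
Theorem~\ref{thm:lower} follows from~\eqref{eq:lower}, Lemma~\ref{lem:basic}(1), and the bound $\Phi(\alpha)\le\pi$ for $\alpha\ge\pi$. For $k>t$, inequality~\eqref{eq:lower} and Lemma~\ref{lem:basic}(4) give
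\[
r_{\wt}(k,t)\ge4t+2-\kappa\sqrt{t+1/2}-\frac{16t+8}k\ge4t-\kappa\sqrt t-15 .
\]
The upper bound in Theorem~\ref{thm:main} follows from Theorem~\ref{thm:allk} and $\Phi\ge\kappa$. The bounds on $\kappa$ are part of Theorem~\ref{thm:Phi}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
We have determined $r_{\wt}(k,t)$ up to $o(\sqrt t)$, uniformly in $k$, and $r_{\Delta_T}(k,t)$ up to $o(\sqrt{Tt})$ for $T=o(t)$ and $k\ge t$. In both cases the semidefinite lower bound is sharp to second order. We do not know a closed form for $\kappa$.

The lower bound in Theorem~\ref{thm:main} has a bounded error term, whereas the upper bound does not. We have no reason to think that the exponent $2/5$ is best possible.

\begin{ques}
Is $r_{\wt}(k,t)=4t-\kappa\sqrt t+O(1)$ for all $k>t$?
\end{ques}

Our codes attaining the constant $\kappa$ are obtained by random sampling, and it would be useful to have an algebraic construction with the same constant. Finally, when $T\le t$ is a fixed fraction of $t$, the error term in Theorem~\ref{thm:dist} has order $t$. The theorem therefore does not determine the leading coefficient of $r_{\Delta_T}(k,t)$ in that range.

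\end{document}
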